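\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
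\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Mono}{Mono}

\begin{document}
\title[Mirror symmetry without period integrals]{Mirror Symmetry for Log Calabi-Yau Surfaces without Period Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lai and Zhou that the regular functions on a smooth affine log Calabi-Yau surface with maximal boundary have a canonical theta basis, multiplied by the rule of Keel and Yu. We also recover their identification of the compactified mirror family with the universal family of generalized marked pairs. To prove these results, we translate the initial walls of the scattering diagram of a toric model until they lie along the edges of a polygon. Inside the polygon the theta functions are Laurent polynomials, and we check directly that they form a basis of the functions on the original surface.
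\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent All varieties are defined over $\bC$.

\subsection{Main results}
A \emph{Looijenga pair} $(Y,D)$ consists of a smooth projective rational surface and a singular nodal anticanonical curve $D=D_1+\dots+D_n$. We fix an orientation of the cycle $D$ and number its components accordingly. The pair is \emph{positive} if there is a divisor $W=\sum w_iD_i$ with $w_i>0$ and $W\cdot D_i>0$ for all $i$. Such a $W$ is called \emph{$D$-ample}. The smooth affine log Calabi-Yau surfaces with maximal boundary are the complements $U=Y\setminus D$ for positive pairs with no \emph{internal} $(-2)$-curve, that is, none disjoint from $D$.

The set $U^{\trop}(\Z)$ consists of $0$ and the integer-valued divisorial valuations along which the log volume form of $U$ has a pole. Orienting it is the same as orienting $D$. Our aim is a new proof of the following theorem, and of Theorems \ref{thm:family} and \ref{thm:KY} below. They are Theorems 1.1, 1.8 and 1.9 of Lai and Zhou \cite{LZ}.

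\begin{thm}\label{thm:main}
For a smooth affine log Calabi-Yau surface $U$ with maximal boundary, each orientation of $U^{\trop}(\Z)$ canonically determines a decomposition into lines
\begin{equation}\label{eq:decomp}
H^0(U,\cO_U)=\bigoplus_{q\in U^{\trop}(\Z)}\bC\cdot\theta_q .
\end{equation}
\end{thm}

To a positive pair, Gross, Hacking and Keel \cite{GHK} attach a $\bC[\NE(Y)]$-algebra $A$, free with basis $\vartheta_q$, $q\in U^{\trop}(\Z)$. The \emph{mirror family} is $\cX=\Spec A\to S=\Spec\bC[\NE(Y)]$. The open torus of $S$ is $T_Y=\Hom(\Pic(Y),\Gm)$, and we write $A_t$ for the specialization of $A$ at $t\in T_Y$.

The same torus is a period domain. A \emph{marking} of $D$ is a choice of a smooth point $p_i$ of $D$ on each $D_i$, and it determines a \emph{marked period point} in $T_Y$. Over $T_Y$ lies the universal family of \emph{generalized marked pairs}, which are marked pairs with their internal $(-2)$-curves contracted. We recall these notions in Section \ref{sec:periods}.

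\begin{thm}\label{thm:family}
Let $(Y,D)$ be positive. Each $D$-ample divisor determines a compactification of the mirror family to a flat projective family of surface pairs $(\bar\cX,\cD)\to S$. Its restriction to $T_Y$ is independent of that divisor and is a family of generalized pairs deformation equivalent to $(Y,D)$. This restriction has natural markings of its boundary and Picard group, with which it is isomorphic over $T_Y$ to the universal family of generalized marked pairs.
\end{thm}

\begin{thm}\label{thm:KY}
Let $U$ be as in Theorem \ref{thm:main}. A Looijenga pair $(Y,D)$ compactifying $U$ and a marking of $D$ determine canonical generators $\theta_q$ of the lines in \eqref{eq:decomp}. If $t$ is the marked period point, then
\[
\theta_q\theta_{q'}=\sum_{r\in U^{\trop}(\Z)}\ \sum_{C\in\NE(Y)}\chi(q,q',r,C)\,t(C)\,\theta_r ,
\]
where $\chi$ is the count of non-archimedean analytic discs of \cite{KY}. Changing the compactification or the marking only rescales the $\theta_q$.
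\end{thm}

In \cite{LZ} the fibers of $\cX$ are recognized from their invariants. One compactifies them, controls their singularities, and computes the self-intersections of the boundary curves. One then finds the deformation type with almost toric fibrations, and computes the periods by integrating over tropical cycles. The del Pezzo surface of degree one needs separate treatment.

We avoid these steps by writing down the isomorphism $A_t\to H^0(U,\cO_U)$. A toric model gives both a torus in $U$ and a scattering diagram in the plane. We move the initial lines of the diagram off the origin, so that all of them pass it in the same rotational sense. The origin then lies in a chamber, and we read the theta functions in that chamber as functions on the torus. The key observation is that the walls met by a ray from the origin do not change leading terms for the valuation given by that ray. The poles of $\theta_q$ can therefore be read from one straight line in the tropicalization of $U$. Cancelling poles one at a time shows that the $\theta_q$ form a basis. No case distinctions are needed.

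Besides standard surface theory, we use the construction of $A$ in \cite{GHK} (Theorems \ref{thm:GHK1} and \ref{thm:GHK2}) and the positivity of scattering in the plane (Theorem \ref{thm:pos}). As in \cite{LZ}, a comparison from \cite{HKY} translates the structure constants of $A$ into disc counts at the very end. No result of \cite{LZ} is used.

\subsection{Connections to other works}
\subsubsection{Tropical theta functions}
Mandel \cite{Man} described the valuations of theta functions in terms of straight lines, taking the compactified mirror family as given. Section \ref{sec:lines} and the cancellation of poles in Theorem \ref{thm:basis} are modeled on his work. Here that description is proved first and then used to identify the mirror. Formula \eqref{eq:indep} is an instance of valuative independence, which Cheung, Magee, Mandel and Muller \cite{CMMM} prove for positive scattering diagrams in any dimension; see also Blum and Liu \cite{BL}. The case we need is proved directly below.

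\subsubsection{Cluster varieties}
The universal families of \cite{moduli} are related to cluster varieties in \cite{bir}, and cluster scattering diagrams are compared with canonical ones in \cite{AB}. Our central chamber is a planar version of the positive chamber of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. The idea of deducing polynomiality from positivity comes from Section 7 of their paper, but we do not use their criteria for the full Fock--Goncharov conjecture. Translating the initial lines of a scattering diagram is a standard device from \cite{GPS}.

\subsubsection{Polygons}
The compactification in Theorem \ref{thm:family} is the one by parallel polygons in \cite{LZ}, a paper that grew out of notes of Gross, Hacking and Keel. The toric polygon that serves as our chamber also appears there, for a different purpose.

\subsection{Outline of the paper}
Section \ref{sec:periods} puts coordinates on the universal family, and Section \ref{sec:review} states the results we quote. Section \ref{sec:lines} compares broken lines with straight ones. In Section \ref{sec:theta} we construct the theta functions on $U$ and show that they form a basis independent of the toric model. Theorem \ref{thm:family} is proved in Section \ref{sec:compact}, and Theorems \ref{thm:main} and \ref{thm:KY} in Section \ref{sec:KY}.

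\section{Periods and Toric Models for Looijenga Pairs}\label{sec:periods}

Let $(Y,D)$ be a Looijenga pair with a marking of $D$. Let $\xi_i$ be the coordinate on the normalization of $D_i$ that runs from $0$ at one node to $\infty$ at the next, following the orientation, and has $\xi_i(p_i)=-1$. Suppose that a divisor $C$ misses the nodes, and write $C|_D=\sum e_{ij}s_{ij}$ with $s_{ij}\in D_i$. The \emph{marked period point} $t\in T_Y$ is given by
\begin{equation}\label{eq:period}
t(C)=\prod_{i,j}\bigl(-\xi_i(s_{ij})\bigr)^{e_{ij}} .
\end{equation}
This is the class of $\cO(C)|_D^{-1}\otimes\cO_D(\sum (C\cdot D_i)p_i)$ in $\Pic^0(D)=\Gm$, as in \cite{moduli}.

A \emph{toric blowup} $\pi:(\tilde Y,\tilde D)\to(Y,D)$ is a sequence of blowups of nodes of the boundary. Rescaling the $\xi_i$ by $\lambda_i$ multiplies $t(C)$ by $\prod\lambda_i^{C\cdot D_i}$, and the $\pi$-exceptional curves have a unimodular intersection matrix. So the marking of $D$ extends uniquely to a marking of $\tilde D$ with period point $t\circ\pi_*$. We call it the \emph{induced marking}, and we embed $T_Y$ in $T_{\tilde Y}$ by $t\mapsto t\circ\pi_*$.

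\subsection{Coordinates from a toric model}
A \emph{toric model} $p:(Y,D)\to(\bar Y,\bar D)$ is a sequence of blowups of a smooth toric pair at smooth points of the boundary, with $D$ the strict transform of $\bar D$. Every pair has one after a toric blowup \cite[Proposition 1.3]{GHK}. Suppose that $(Y,D)$ has one.

Let $E_1,\dots,E_l$ be the total transforms of the exceptional curves. Say that $E_k$ meets $D_{i(k)}$, and let $l_i$ be the number of $k$ with $i(k)=i$. Thus $D_i^2=\bar D_i^2-l_i$. Let $m_1,\dots,m_n\in M\cong\Z^2$ generate the rays of the fan of $\bar Y$, and orient $M$ by $m_i\wedge m_{i+1}=1$. We use $M$ also as the character lattice: the monomial with exponent $m$ has a pole of order $m\wedge m_i$ along $D_i$.

A monomial with exponent $m_i$ restricts to a multiple of $\xi_i$ on $D_i$. Let $x_i$ be the one that restricts to $\xi_i$. Let $y_k$ be the multiple of $x_{i(k)}$ that equals $-1$ at $p(E_k)$; it does not depend on the marking. Put
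\begin{equation}\label{eq:z}
F_i=\prod_{i(k)=i}(1+y_k),\qquad z^C=\prod_i x_i^{C\cdot D_i}\prod_k y_k^{C\cdot E_k}\quad (C\in\Pic(Y)).
\end{equation}

\begin{lem}[cf.\ {\cite[\S2]{moduli}}]\label{lem:period}
The function $z^C$ is the constant $t(C)$.
\end{lem}
\begin{proof}
For $C=E_k$, evaluate the constant $z^C=x_{i(k)}/y_k$ at $p(E_k)$. It remains to treat $C=p^*\bar C$, where $\bar C$ is a general curve in an ample class, defined by a Laurent polynomial $f$. Let $\mu_i$ be the term of $f$ at the vertex of its Newton polygon that corresponds to $\bar D_i\cap\bar D_{i+1}$. The terms on the edge corresponding to $\bar D_i$ add up to $\mu_{i-1}\prod_j(1-x_i/\xi_i(s_{ij}))$, where the $s_{ij}$ are the points of $\bar C\cap\bar D_i$. Hence $\mu_i/\mu_{i-1}=\prod_j x_i/(-\xi_i(s_{ij}))$. Now multiply over $i$.
\end{proof}

\begin{lem}\label{lem:regular}
For a Laurent polynomial $f$, let $f^{(i,h)}$ be the sum of the terms whose exponents satisfy $m\wedge m_i=h$. Then $f$ is regular on $U$ if and only if $F_i^h$ divides $f^{(i,h)}$ for all $i$ and all $h>0$.
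\end{lem}
\begin{proof}
The complement of the torus in $U$ consists of exceptional curves. Write $f^{(i,h)}=x_{i+1}^{-h}f_h(x_i)$, and let $c$ be a root of multiplicity $e$ of $F_i$, viewed as a polynomial in $x_i$. The exceptional curves over $(x_i,x_{i+1})=(c,0)$ give the monomial valuations with $\ord(x_i-c)=1$ and $\ord(x_{i+1})=j$, for $1\le j\le e$. The order of $f$ along the $j$th is $\min_h(\ord_cf_h-jh)$. These orders are all nonnegative exactly when $\ord_cf_h\ge eh$ for all $h>0$.
\end{proof}

For $v\in M_\R$, let $\deg_vf$ be the maximum of $m\wedge v$ over the exponents $m$ of $f$. In particular $\deg_{m_i}=-\ord_{D_i}$. Call $v\neq0$ \emph{irrational} if it has irrational slope. Then a single term attains the maximum. If $v$ lies between $m_i$ and $m_{i+1}$ and this term is $cx_i^ax_{i+1}^b$, we define the \emph{leading term} to be the formal monomial $\lt_vf=cX_i^aX_{i+1}^b$. It extends multiplicatively to $\bC(U)^\times$.

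The leading term depends only on the marked pair and on the coordinates of $v$ in the basis $m_i,m_{i+1}$, not on the toric model. Indeed, $x_{i+1}$ and $x_i^{-1}$ are local equations of $D_i$ and $D_{i+1}$ at their common node, and they restrict to $\xi_{i+1}$ and $\xi_i^{-1}$ on the respective other branch. This determines them up to units with value $1$ at the node.

\subsection{The universal family}
Now regard the $x_i$ and $y_k$ as independent variables, with \emph{exponents} $m_i$ and $m_{i(k)}$, and put
\[
\Lambda=\bC[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_l^{\pm1}].
\]
Since $\Pic(\bar Y)$ is the lattice of relations among the $m_i$, formula \eqref{eq:z} identifies $\Pic(Y)$ with the group of monomials of exponent zero. So $\Spec\Lambda\to T_Y$ is a trivial bundle of two-dimensional tori.

\begin{cons}\label{cons:univ}
Compactify this bundle to $\bar Y\times T_Y$. Mark the boundary by the sections $x_i=-1$, and blow up in turn the sections $y_k=-1$ of the boundary components $i(k)$. We obtain a family $\cY\to T_Y$ of pairs $(Y_t,D_t)$, with markings of $D_t$ and isometries $\mu_t:\Pic(Y_t)\to\Pic(Y)$. Put $U_t=Y_t\setminus D_t$.

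By Lemma \ref{lem:period}, the fiber $Y_t$ has marked period point $t$. Conversely, on a marked pair with period point $t$ and a toric model of the same type, the functions $x_i,y_k$ give an isomorphism with $Y_t$. This is the universal family constructed in \cite[\S5]{moduli}.

If $(Y,D)$ has no toric model, we carry out the construction for a toric blowup $\tilde Y$, restrict to $T_Y\subset T_{\tilde Y}$, and blow down the extra boundary components.
\end{cons}

Let $(Y,D)$ be positive and $W$ be $D$-ample, and let $\cW$ be the corresponding divisor on $\cY$. On every fiber $W$ is semiample and contracts exactly the internal $(-2)$-curves \cite[Lemma 6.9]{GHK}. The contracted pair has an affine interior with at worst du Val singularities, and is called a \emph{generalized pair}. Its marking consists of the $p_i$ and the restriction of $\mu_t$ to the classes orthogonal to the contracted curves. The \emph{universal family of generalized marked pairs} of \cite{LZ} is the simultaneous contraction
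\begin{equation}\label{eq:univ}
\bar\cY=\Proj\bigoplus_{d\ge0}H^0(\cY,\cO(d\cW))\longrightarrow T_Y ,
\end{equation}
with these markings. It does not depend on $W$.

The name reflects the Torelli theorem \cite[Theorem 1.8 and Proposition 2.6]{moduli}. A pair with marked boundary and Picard group and with period point $t$ is isomorphic to $Y_t$, once its Picard marking is changed by reflections in internal $(-2)$-curves. Such a change is invisible after contraction. We will only need the explicit description \eqref{eq:univ}.

\section{Review of the Mirror Construction}\label{sec:review}

In Sections \ref{sec:review}--\ref{sec:theta} we assume that $U$ is affine and that $(Y,D)$ has a toric model. We fix a $D$-ample divisor $W=\sum w_iD_i$.

\subsection{The mirror algebra}
The tropicalization $B$ of $U$ is a cyclic union of cones $\sigma_{i,i+1}$, with integral bases $v_i,v_{i+1}$, glued along the rays $\rho_i=\R_{\ge0}v_i$. The relations
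\[
v_{i-1}+D_i^2v_i+v_{i+1}=0
\]
define linear charts near the $\rho_i$, and hence an oriented integral linear structure on $B_0=B\setminus\{0\}$. We have $B(\Z)=U^{\trop}(\Z)$, with $v_i=\ord_{D_i}$. We identify $B$ with $M_\R$ cone by cone, through $v_i\mapsto m_i$. This preserves integer points and the form $\wedge$ on each cone, but not straight lines.

Over $\sigma_{i,i+1}$ one uses monomials $z^CX_i^aX_{i+1}^b$, with exponent $av_i+bv_{i+1}$. They are transported across $\rho_i$ by the rule $X_{i-1}X_{i+1}=z^{D_i}X_i^{-D_i^2}$. The canonical scattering diagram attaches a series with constant term $1$ to each rational ray. The exponents of its other terms point along that ray towards the origin.

A \emph{broken line} for $q\in B(\Z)\setminus\{0\}$ is a piecewise straight path $\gamma:(-\infty,0]\to B_0$. Each segment carries a monomial whose exponent is $-\gamma'\ne0$. The line comes from infinity in a cone containing $q$, carrying the monomial $X^q$ of exponent $q$. When it crosses a ray, its monomial is multiplied by a term of a prescribed positive power of the series on that ray. For irrational $v$, let $\vartheta_{q,v}$ be the sum of the final monomials of the broken lines for $q$ that end at $v$. Put $\vartheta_{0,v}=1$. Let $\fm\subset\bC[\NE(Y)]$ be the maximal monomial ideal.

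\begin{thm}[\cite{GHK}, Theorem 2.34, Lemma 3.9, Proposition 3.10, Corollary 6.11]\label{thm:GHK1}
\leavevmode
\begin{enumerate}
\item Each product $\vartheta_q\vartheta_{q'}$ in $A$ is a finite $\bC[\NE(Y)]$-linear combination of the $\vartheta_r$. For fixed $v$, the $\vartheta_{q,v}$ are finite sums modulo each power of $\fm$ and satisfy the same relations.
\item Modulo $\fm$, the product $\vartheta_q\vartheta_{q'}$ is $\vartheta_{q+q'}$ if $q$ and $q'$ lie in a common cone $\sigma_{i,i+1}$, and is zero otherwise.
\item For arbitrary positive pairs, the structure constants are invariant under deformation. For a toric blowup $\pi:\tilde Y\to Y$, the algebra of $Y$ is the base change of that of $\tilde Y$ along $z^C\mapsto z^{\pi_*C}$.
\end{enumerate}
\end{thm}

\subsection{Scattering in the plane}
For $a\in\N^l$, let $u(a)=\sum a_km_{i(k)}$ be the exponent of $y^a$, and put $|a|=\sum a_k$. A \emph{wall} of order $|a|$ in $M_\R$ is a line $Q+\R u(a)$ or a ray $Q-\R_{\ge0}u(a)$, where $u(a)\ne0$, together with the function $1+y^a$. A \emph{diagram} is a collection of walls, repetitions allowed, with finitely many of each order.

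Crossing a wall acts on the ring
\[
\hat\Lambda=\bC[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_l]][y_1^{-1},\dots,y_l^{-1}].
\]
It multiplies a monomial of exponent $m$ by $(1+y^a)^{\nu(m)}$. Here $\nu$ is the primitive integral linear form that vanishes on $u(a)$ and is negative on the direction of travel. This automorphism fixes every $z^C$. A diagram is \emph{consistent} if the composition along every generic loop is the identity. Arguments with paths are always made modulo a power of the ideal $(y)$, where only finitely many walls matter.

\begin{thm}[\cite{KS}; \cite{GPS}, Theorem 1.4; \cite{GHKK}, Proposition C.13]\label{thm:pos}
A finite diagram of lines through a point $Q$, with functions $1+y^{a_j}$, can be made consistent in a unique way by adding rays that start at $Q$. Each added ray has a function $1+y^a$ in which $a$ is a sum of two or more of the $a_j$, possibly with repetitions.
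\end{thm}

Uniqueness holds order by order. The contribution of \cite{GHKK} is positivity: the factors $1+y^a$ occur with nonnegative integer multiplicities, as our definition of a diagram requires.

Let $\bar\fD$ be the consistent completion of the lines $\R m_{i(k)}$ with functions $1+y_k$. Its broken lines are defined as before, using the linear structure of $M_\R$. For $q=am_i+bm_{i+1}$ with $a,b\ge0$, they start with the monomial $x^q=x_i^ax_{i+1}^b$. At each crossing the monomial is replaced by a term of its image.

\begin{thm}[\cite{GHK}, \S3, in particular Theorem 3.25]\label{thm:GHK2}
Substitute $x_i,x_{i+1}$ for $X_i,X_{i+1}$ over $\sigma_{i,i+1}$, and interpret $z^C$ by \eqref{eq:z}. Then $\vartheta_{q,v}$ becomes the sum of the final monomials of the broken lines of $\bar\fD$ for $q$ that end at $v$. For different $v$ these sums are related by wall-crossing in $\bar\fD$.
\end{thm}

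From now on we make this substitution. Thus $\vartheta_{q,v}\in x^q\,\N[[y]]$, and the coefficient of $x^q$ is $1$. The relations of Theorem \ref{thm:GHK1}(1) hold coefficient by coefficient, so $\vartheta_q\mapsto\vartheta_{q,v}$ defines a homomorphism $A\to\hat\Lambda$.

\section{Straight Lines in $B$}\label{sec:lines}

For a straight or broken line $\gamma$ in $B_0$, the number $J=\gamma\wedge\gamma'$ is constant, because a bend changes $\gamma'$ by a multiple of $\gamma$. If $\gamma$ is a broken line ending at $v$, then $J$ is $\deg_v$ of its final monomial. The first lemma also appears in \cite[\S4.1]{LZ}, with a different proof.

\begin{lem}\label{lem:escape}
A straight line in $B_0$ with integral velocity and $J\ne0$ crosses the rays $\rho_i$ only finitely often. Hence each of its ends goes to infinity inside a single cone.
\end{lem}
\begin{proof}
Let $g$ be the function on $B$ that is linear on each cone and has $g(v_i)=w_i$. Follow the line in either direction. At a crossing of $\rho_i$, the number $b=|v_i\wedge\gamma'|$ is a positive integer. There $g$ equals $|J|w_i/b$, and the derivative of $g\circ\gamma$ jumps by $b\,(W\cdot D_i)\ge1$. If there were infinitely many crossings, $g\circ\gamma$ would eventually be strictly increasing. But the numbers $|J|w_i/b$ contain no infinite strictly increasing sequence.
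\end{proof}

\begin{defn}
For $q\in B(\Z)\setminus\{0\}$, let $L_q$ be the straight line with $J=1$ that comes from infinity with velocity $-q$ in a cone containing $q$. For $v\in B$ put
\[
\langle q,v\rangle=\max\bigl(\{0\}\cup\{\lambda>0: v\in\lambda L_q\}\bigr),\qquad \langle 0,v\rangle=0 .
\]
If $v$ is irrational and $\lambda=\langle q,v\rangle>0$, then the part of $\lambda L_q$ up to $v$, traversed with initial velocity $-q$, is a broken line without bends and with $J=\lambda$. Let $\Mono(q,v)$ be its final monomial. It has the form $z^CX_i^aX_{i+1}^b$.
\end{defn}

The maximum exists by Lemma \ref{lem:escape}. That lemma also shows that every straight line with integral velocity and $J=1$ is some $L_q$. None of these notions depends on the toric model.

When $v$ is irrational, the number $m\wedge v$ determines $m\in M$. Tracing the line backwards, we obtain:
\begin{equation}\label{eq:unique}
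\parbox{0.8\textwidth}{a broken line without bends that ends at an irrational $v$ is determined, together with its $q$, by $v$ and $J$.}
\end{equation}

\begin{lem}\label{lem:pairing}
The function $\langle q,v\rangle$ is continuous in $v$. For fixed $v\in B(\Z)$, it is a maximum of finitely many integral linear functions of $q$ on each cone $\sigma_{i,i+1}$.
\end{lem}
\begin{proof}
Pass to the universal cover of $B_0$, and compute angles and wedge products after developing it into $\R^2$. For a lift $\tilde q$, let $H(\tilde q)$ be the sector of points whose argument exceeds that of $\tilde q$ by an angle in $(0,\pi)$. The corresponding lift of $L_q$ is the locus $\tilde q\wedge\tilde v=1$ in $H(\tilde q)$. By Lemma \ref{lem:escape}, this sector meets finitely many cones. So $\langle q,v\rangle$ is the maximum of $0$ and the numbers $\tilde q\wedge\tilde v$, for the lifts $\tilde v\in H(\tilde q)$ of $v$. It is continuous in $v$ because $\tilde q\wedge\tilde v$ vanishes on the boundary of the sector.

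Now let $\tilde q$ range over a lift of $\sigma_{i,i+1}$. The sectors $H(\tilde q)$ lie in $H(\tilde v_i)\cup H(\tilde v_{i+1})$, which contains finitely many lifts $\tilde v$. For each of these, the angle from $\tilde q$ to $\tilde v$ is in $(-\pi,2\pi)$. Hence $\tilde q\wedge\tilde v\le0$ unless $\tilde v\in H(\tilde q)$, and we may take the maximum over all of them.
\end{proof}

\begin{lem}\label{lem:straight}
Let $v$ be irrational. Every term of $\vartheta_{q,v}$ has $\deg_v\le\langle q,v\rangle$. If $\langle q,v\rangle>0$, then the only term attaining equality is $\Mono(q,v)$.
\end{lem}
\begin{proof}
Let $\gamma$ be a broken line for $q$ ending at $v$, with $J>0$. Develop it into $\R^2$ and put $h(s)=q\wedge\gamma(s)$. Then $h=J$ before the first bend. Each bend adds a positive multiple of $\gamma$ to $\gamma'$, and hence a positive multiple of $h$ to $h'$. By induction on the bends, $h\ge J$ throughout, and $h(0)>J$ if there is a bend.

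The path $\gamma/h$ in $B_0$ begins on $L_q$ and develops into the same line as $L_q$, so it stays on $L_q$. Therefore $v\in h(0)L_q$, and
\[
J\le h(0)\le\langle q,v\rangle .
\]
If $J=\langle q,v\rangle$, then $\gamma$ has no bends, and it is unique by \eqref{eq:unique}.
\end{proof}

\begin{lem}\label{lem:convex}
If $f\neq0$ is regular on $U_t$, then $v\mapsto\deg_vf$ is convex along straight lines in $B_0$.
\end{lem}
\begin{proof}
On each cone the function is a maximum of linear functions, so we need only examine $\rho_i$. Let $h=\deg_{m_i}f$, and let the exponents of $f^{(i,h)}$ run from $m$ to $m+\lambda m_i$, where $\lambda\ge0$. Near $\rho_i$ the function is $m\wedge v$ on $\sigma_{i-1,i}$ and $(m+\lambda m_i)\wedge v$ on $\sigma_{i,i+1}$. Its change of slope in the chart of $B$ is
\[
m\wedge m_{i-1}+D_i^2h+(m+\lambda m_i)\wedge m_{i+1}=\lambda+(D_i^2-\bar D_i^2)h=\lambda-l_ih .
\]
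This is clearly nonnegative if $h\le0$. If $h>0$, it is nonnegative by Lemma \ref{lem:regular}.
\end{proof}

\section{Theta Functions on the Original Surface}\label{sec:theta}

\subsection{The central chamber}
The divisor $p_*W$ is ample on $\bar Y$, since $p_*W\cdot\bar D_i=W\cdot D_i+l_iw_i>0$. So its polygon
\[
\bar P=\{Q\in M_\R: Q\wedge m_i\le w_i\text{ for all }i\}
\]
has an edge on each line $Q\wedge m_i=w_i$. The origin is in its interior.

\begin{cons}\label{cons:shift}
Start with the lines $Q\wedge m_{i(k)}=w_{i(k)}$, with functions $1+y_k$. We complete them to a consistent diagram $\fD$ by the usual induction (compare \cite{GPS} and \cite[Theorem 9.9]{BLM}). Suppose that the walls of order at most $N$ have been constructed. At each point where non-parallel walls cross, apply Theorem \ref{thm:pos} to the lines spanned by the walls having that point in their interior. Add the resulting rays of order $N+1$.

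A line of order $N+1$ acts centrally modulo $(y)^{N+2}$. So the rays of order $N+1$ in a completion depend only on the lines of order at most $N$. It follows that $\fD$ is consistent around every point, and hence consistent.
\end{cons}

\begin{lem}\label{lem:walls}
A wall of $\fD$ with function $1+y^a$ lies on the line
\begin{equation}\label{eq:wall}
Q\wedge u(a)=\sum_k a_kw_{i(k)},
\end{equation}
and the right side is positive. No wall meets the interior of $\bar P$. The only walls meeting the interior of its $i$th edge are the initial lines with $i(k)=i$.
\end{lem}
\begin{proof}
Equation \eqref{eq:wall} holds for the initial lines. It is linear in $a$, so by induction it holds at the starting point of each added ray, and then along that ray.

Rewrite it as $\sum a_k(w_{i(k)}-Q\wedge m_{i(k)})=0$. This fails in the interior of $\bar P$. In the interior of the $i$th edge it forces $y^a$ to involve only variables with $i(k)=i$. No added ray is of this kind: if the other variables are set to zero, the remaining walls are parallel and no rays are needed.
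\end{proof}

Far from the origin, and to any finite order, the walls of $\fD$ form bands of parallel half-lines separated by sectors. Parallel walls commute. Consistency along a large circle therefore shows that translating all lines and rays back to the origin gives a consistent diagram. By uniqueness it is $\bar\fD$. Thus crossing a band of $\fD$ has the same effect as crossing the corresponding ray of $\bar\fD$.

For irrational $v$, let $\tau_v$ be the wall-crossing automorphism of $\fD$ along the ray $\R_{\ge0}v$, from infinity to the origin. This ray avoids the points where non-parallel walls meet, since those points are rational. By consistency and Theorem \ref{thm:GHK2}, the series
\begin{equation}\label{eq:Theta}
\Theta_q=\tau_v(\vartheta_{q,v})=x^q\,G_q(y),\qquad G_q\in\Z[[y]],\quad G_q(0)=1,
\end{equation}
does not depend on $v$. The map $\vartheta_q\mapsto\Theta_q$ defines a homomorphism of $\bC[\NE(Y)]$-algebras $A\to\hat\Lambda$.

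\begin{lem}\label{lem:lead}
Let $v$ be irrational. Every term of $\Theta_q$ has $\deg_v\le\langle q,v\rangle$. If $\langle q,v\rangle>0$, then the only term attaining equality is $\Mono(q,v)$.
\end{lem}
\begin{proof}
If a wall with function $1+y^a$ meets $\R_{\ge0}v$, then $v\wedge u(a)>0$ by \eqref{eq:wall}. In other words, $\deg_vy^a<0$. So $\tau_v$ changes a monomial only by terms of smaller $\deg_v$. Now apply Lemma \ref{lem:straight}.
\end{proof}

\begin{prop}\label{prop:poly}
The series $G_q$ is a polynomial with nonnegative coefficients. Moreover, $F_i^h$ divides $\Theta_q^{(i,h)}$ in $\Lambda$ for all $i$ and all $h>0$.
\end{prop}
\begin{proof}
\emph{Nonnegativity.} Work to a finite order. Transport $\Theta_q$ from the origin to a general point $Q$, and let $c_a(Q)$ be the coefficient of $x^qy^a$ in the result. We show that $c_a(Q)\ge0$ by induction on $|a|$.

Put $m=q+u(a)$. When a wall is crossed, only terms with the same value of $\nu$ as $m$ contribute to $c_a$. So $c_a$ is unchanged if $\nu(m)=0$. If $\nu(m)>0$, it increases by a nonnegative combination of the $c_{a'}$ with $|a'|<|a|$. In the sectors at infinity, $c_a$ is a coefficient of some $\vartheta_{q,v}$, so it is nonnegative there. This settles the case $m=0$, in which $c_a$ is constant.

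If $m\ne0$, approach $Q$ from infinity with constant velocity $-m$. At the outset, only walls parallel to $m$ separate us from a sector, so $c_a\ge0$. Every wall that we then cross has $\nu(m)>0$. Hence $c_a(Q)\ge0$.

\emph{Finiteness.} By Lemma \ref{lem:lead}, the exponents of $\Theta_q$ form a bounded, hence finite, subset of $M$. It remains to show that each exponent $m$ occurs in finitely many terms.

We have just seen that wall-crossing preserves the part of exponent zero. Broken lines have nonzero exponents, so this part of $\Theta_r$ vanishes for $r\ne0$. Therefore the exponent-zero part of $\Theta_q\Theta_{q'}$ is the coefficient of $\vartheta_0$ in $\vartheta_q\vartheta_{q'}$, which is a finite sum. Take $q'=-m\in M$. Each term of $\Theta_q$ of exponent $m$, multiplied by the term $x^{q'}$ of $\Theta_{q'}$, contributes to this sum. Nothing cancels, by nonnegativity. So there are finitely many such terms.

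\emph{Divisibility.} Leave $\bar P$ through its $i$th edge. By Lemma \ref{lem:walls}, this turns $\Theta_q^{(i,h)}$ into the series $F_i^{-h}\Theta_q^{(i,h)}$, which therefore has nonnegative coefficients. Multiplying it by $F_i^h$ cannot decrease any coefficient, and gives a Laurent polynomial. So the series is itself a Laurent polynomial.
\end{proof}

\subsection{The basis}
Fix any $t\in T_Y$, and let $\theta_q$ be the restriction of $\Theta_q\in\Lambda$ to the fiber over $t$. By Proposition \ref{prop:poly} and Lemma \ref{lem:regular}, it is regular on $U_t$. We obtain a homomorphism
\[
\Phi_t:A_t\longrightarrow H^0(U_t,\cO),\qquad \vartheta_q\longmapsto\theta_q .
\]
Write $\deg_v^+=\max(0,\deg_v)$.

\begin{thm}\label{thm:basis}
The map $\Phi_t$ is an isomorphism. For $f=\sum c_q\theta_q\ne0$ and $v\in B$,
\begin{equation}\label{eq:indep}
\deg_v^+f=\max\{\langle q,v\rangle: c_q\ne0\}.
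\end{equation}
If $v$ is irrational and this maximum is positive, then it is attained at a single $q$, and $\lt_vf=c_q\Mono(q,v)|_t$.
\end{thm}
\begin{proof}
Let $v$ be irrational. By \eqref{eq:unique}, the positive numbers among the $\langle q,v\rangle$ are distinct. The monomial $\Mono(q,v)$ stays nonzero at $t$, where its coefficient becomes some $t(C)$. So Lemma \ref{lem:lead} gives the last assertion, and \eqref{eq:indep} for irrational $v$, for every nontrivial linear combination. By continuity, \eqref{eq:indep} holds for all $v$.

If $c_q\ne0$ for some $q\ne0$, choose an irrational $v\in L_q$. Then $\sum c_q\theta_q$ has a nonzero leading term at $v$. Since $\theta_0=1$, the map $\Phi_t$ is injective.

For surjectivity, let $f$ be regular on $U_t$. Let $N(f)\subset M_\R$ be the convex hull of $0$ and the exponents of $f$, so that $\deg_v^+f=\max_{m\in N(f)}m\wedge v$. We use induction on the number of lattice points of $N(f)$. Constants are in the image, so suppose that $f$ is not constant. Choose an irrational $v$ with $\deg_vf=1$, and let $m\neq0$ be the exponent of $\lt_vf$. The straight line in $B_0$ through $v$ with velocity $-m$ has $J=1$, so it is $L_q$ for some $q$.

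Along this line, the function $v'\mapsto\deg_{v'}f$ equals $1$ near $v$. It is convex by Lemma \ref{lem:convex}, so it is at least $1$ on all of $L_q$. By homogeneity,
\[
\deg_{v'}^+f\ \ge\ \langle q,v'\rangle=\deg^+_{v'}\theta_q\qquad\text{for all }v'.
\]
This says that $N(\theta_q)\subset N(f)$. As $v\in L_q$, it also gives $\langle q,v\rangle=1$, so $\lt_v\theta_q$ has exponent $m$. Choose $c$ so that the terms of exponent $m$ cancel in $f-c\theta_q$. Then $N(f-c\theta_q)$ lies in $N(f)$ and misses its vertex $m$. This completes the induction.
\end{proof}

\begin{example}
For a cubic surface with a triangle of lines, take $\bar Y=\mathbb P^2$ and $F_i=(1+y_{2i-1})(1+y_{2i})$. The line $L_{v_1}$ crosses only $\rho_2$ and $\rho_3$, at $v_2$ and $v_3$. So $\theta_{v_1}$ lies in the two-dimensional space $H^0(Y_t,\cO(D_2+D_3))$. It has no constant term, and its leading term on $\sigma_{1,2}$ is $X_1$. With Lemma \ref{lem:regular} this gives
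\[
\Theta_{v_1}=x_1\bigl(F_2+y_3y_4(F_3-1)\bigr).
\]
\end{example}

\subsection{Independence of the toric model}
A marking of $D$ with period point $t$ identifies $Y$ with $Y_t$, by Construction \ref{cons:univ}.

\begin{prop}\label{prop:canonical}
The resulting isomorphism $\Phi_t:A_t\to H^0(U,\cO_U)$ depends neither on the toric model nor on $W$.
\end{prop}
\begin{proof}
Two choices give isomorphisms that differ by an automorphism $\alpha$ of $H^0(U,\cO_U)$. Let $v$ be irrational. Neither $\lt_v$ nor $\Mono(q,v)$ depends on the choices. So Theorem \ref{thm:basis} gives $\lt_v\alpha(f)=\lt_vf$ whenever $\deg_vf>0$. Some $L_q$ meets the ray through $v$, so some regular function has $\deg_v>0$. Multiplying by its powers, we see that $\alpha$ preserves $\lt_v$ on all of $\bC(U)^\times$.

By continuity $\alpha$ preserves each $\ord_{D_i}$. Since $U$ is affine, $\alpha$ defines an automorphism of $U$. The resulting birational self-map of $Y$ is an isomorphism in codimension one, and hence an automorphism. It fixes $W$, and $W^2>0$. By the Hodge index theorem, some power $\alpha^N$ acts trivially on $\Pic(Y)$. This power preserves the $D_i$ and the $(-1)$-curves $E_k$, and hence the divisor of each $x_i$. As it also preserves leading terms, it fixes each $x_i$. Thus $\alpha^N=1$.

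Suppose that $g=\alpha(f)-f$ is nonzero for some $f$. Then $\sum_{j=0}^{N-1}\alpha^j(g)$ has leading term $N\lt_vg\ne0$. But this sum is $\alpha^N(f)-f=0$. Hence $\alpha=1$.
\end{proof}

\section{The Compactification via Polygons}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Theorem \ref{thm:GHK1}(3), the mirror family of $(Y,D)$ is a base change of that of a general deformation, with the same torus $T_Y$. So we may assume that $U$ is affine. Choose a toric blowup $\pi:\tilde Y\to Y$ with a toric model. We apply Section \ref{sec:theta} to $\tilde Y$ and its mirror algebra $\tilde A$.

Let $W=\sum w_iD_i$ be $D$-ample on $Y$, and put
\[
P_d=\{q\in B(\Z):\langle q,v_i\rangle\le dw_i\text{ for each component $D_i$ of $D$}\},
\]
\[
V=\bigoplus_{d\ge0}\ \bigoplus_{q\in P_d}\bC[\NE(Y)]\cdot\vartheta_qT^d\ \subset A[T].
\]
Let $I\subset V$ be the span of those $\vartheta_qT^d$ for which all the inequalities are strict. Define $\tilde I\subset\tilde V\subset\tilde A[T]$ by the same index sets.

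\emph{The family over $S$.} Let $t\in T_{\tilde Y}$. By \eqref{eq:indep}, the $\theta_q$ with $q\in P_d$ form a basis of the regular functions on $U_t$ that have poles of order at most $dw_i$ along each $D_i$. The same holds with strict inequalities. Pole orders add under multiplication, and a structure constant that vanishes on $T_{\tilde Y}$ is zero. So $\tilde V$ is a subalgebra and $\tilde I$ is an ideal. For the same reason, $T\tilde V\subset\tilde I$ and $\tilde I^N\subset T\tilde V$ for $N\ge\max w_i$.

Finite generation follows as in \cite[Proposition 6.6]{GHK}. For each cone $\sigma$ of the fan of $(\tilde Y,\tilde D)$, the monoid $\{(q,d):q\in\sigma\cap P_d\}$ is finitely generated, by Lemma \ref{lem:pairing} and Gordan's lemma. Hence $\tilde V/\fm\tilde V$ is generated by finitely many $\vartheta_qT^d$, by Theorem \ref{thm:GHK1}(2). Choose an ample divisor $\sum b_j\tilde D_j$ with all $b_j>0$. Give $x_j$ weight $b_j$, and give $T$ and the $y_k$ weight zero. Under the embedding $\tilde V\subset\Lambda[T]$, formulas \eqref{eq:z} and \eqref{eq:Theta} show that each $\vartheta_q$ is homogeneous of nonnegative weight, and that $\fm$ is generated in positive weight. By induction on the weight, the same elements generate $\tilde V$ over $\bC[\NE(\tilde Y)]$.

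All these properties pass to $V$ and $I$ by base change. Set
\[
\bar\cX=\Proj V,\qquad \cD=\Proj V/I .
\]
Both are projective over $S$, since $P_0=\{0\}$. Both are flat, since $V$ and $V/I$ are free modules. The support of $\cD$ is $\{T=0\}$. Every $q$ lies in some $P_d$, so the complement of $\cD$ is $\Spec A=\cX$.

\emph{The restriction to $T_Y$.} For $q\in P_d$, the function $\Theta_q$ is a section of $\cO(d\cW)$ on $\cY$. Indeed, it is regular on the bundle of tori, and the remaining divisors dominate $T_Y$, so its poles can be checked on a general fiber. These sections restrict to a basis of $H^0(Y_t,\cO(dW))$ for every $t$. By Grauert's theorem they form a basis of $H^0(\cY,\cO(d\cW))$ over $\bC[\Pic(Y)]$. Therefore
\[
V\otimes_{\bC[\NE(Y)]}\bC[\Pic(Y)]\ \cong\ \bigoplus_{d\ge0}H^0(\cY,\cO(d\cW))
\]
as graded algebras. In the same way, $I$ corresponds to the sections vanishing on the reduced boundary. Taking $\Proj$ identifies $(\bar\cX,\cD)|_{T_Y}$ with the universal family \eqref{eq:univ}. In particular it is independent of $W$, and its fibers are generalized pairs deformation equivalent to $(Y,D)$.

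\emph{The markings.} We give $\bar\cX|_{T_Y}$ the markings of the universal family. It remains to see that they do not depend on the toric model. Take two toric models, which we may assume to be on the same toric blowup. Let $\cY$ and $\cY'$ be their families, both having fiber $Y$ over the period point $t_0$ of some marking of $D$.

Since $(-1)$-curves persist under small deformations, the fibers of $\cY$ near $t_0$ carry both toric models. Thus $Y_t\cong Y_t'$ as marked pairs for $t$ near $t_0$. By Proposition \ref{prop:canonical}, this isomorphism respects the two identifications with $\bar\cX_t$. So the two markings agree near $t_0$. They then agree everywhere, because the $p_i$ are algebraic sections and the Picard markings are determined by parallel transport over the connected locus of smooth fibers.
\end{proof}

\section{The Canonical Basis and the Work of Keel-Yu}\label{sec:KY}

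Let $U$ be a smooth affine log Calabi-Yau surface with maximal boundary, compactified by a Looijenga pair $(Y,D)$. Keel and Yu \cite{KY} define numbers $\chi(q,q',r,C)\in\N$ by counting analytic discs of class $C$ in the Berkovich analytification. We need only the following comparison.

\begin{prop}[\cite{HKY}, Proposition 4.10]\label{prop:HKY}
The coefficient of $\vartheta_r$ in the product $\vartheta_q\vartheta_{q'}$ in $A$ is $\sum_C\chi(q,q',r,C)z^C$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:KY}]
Fix the orientation, the pair $(Y,D)$, and a marking with period point $t$. Choose a toric blowup $\tilde Y$ with a toric model, and give it the induced marking. By Theorem \ref{thm:GHK1}(3), its mirror algebra specializes to $A_t$ at its period point $t\circ\pi_*$. So Theorem \ref{thm:basis} gives a basis
\begin{equation}\label{eq:final}
\theta_q=x^qG_q(y),\qquad q\in U^{\trop}(\Z),
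\end{equation}
of $H^0(U,\cO_U)$ with the structure constants of $A_t$. By Proposition \ref{prop:HKY}, these are as stated in Theorem \ref{thm:KY}.

By Proposition \ref{prop:canonical}, the basis does not depend on the toric model of $\tilde Y$, nor on the $\tilde D$-ample divisor $W$ used in Construction \ref{cons:shift}. We check the remaining choices.

\emph{The toric blowup.} Let $\pi'$ blow up one more node $\tilde D_i\cap\tilde D_{i+1}$, with exceptional curve $E$. Use the induced toric model and the divisor $2\pi'^*W-E$. The $y_k$ are unchanged and $\fD$ is only dilated by $2$, so $G_q$ is unchanged. For the induced marking we have $z^E=1$, so the new variable is $x_ix_{i+1}$, and $x^q$ is unchanged as well. Any two toric blowups of $Y$ are dominated by a third. Hence the basis depends only on $(Y,D)$ and the marking.

\emph{The marking.} Changing the marking rescales the $x_i$ and leaves the $y_k$ fixed. By \eqref{eq:final}, it only rescales each $\theta_q$.

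\emph{The compactification.} Two Looijenga pairs compactifying $U$ have a common toric blowup. Indeed, the normalized graph of the birational map between them extracts only poles of the volume form, and these are monomial divisors over nodes. So the graph and its minimal resolution are toroidal over both pairs. By the last two paragraphs, the two bases differ only by rescaling.

Thus the lines $\bC\cdot\theta_q$ depend only on $U$ and the orientation.
\end{proof}

\begin{thebibliography}{CMMM25}

\bibitem[AB22]{AB} H.~Arg\"uz and P.~Bousseau, \emph{Fock--Goncharov dual cluster varieties and Gross--Siebert mirrors}, arXiv:2206.10584.

\bibitem[BL26]{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[BLM25]{BLM} A.~Burcroff, K.~Lee and L.~Mou, \emph{Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.

\bibitem[CMMM25]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

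\bibitem[GHK15a]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem[GHK15b]{moduli} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[GHK15c]{bir} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[GHKK18]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[GPS10]{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem[HKY20]{HKY} P.~Hacking, S.~Keel and T.~Y.~Yu, \emph{Secondary fan, theta functions and moduli of Calabi-Yau pairs}, arXiv:2008.02299.

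\bibitem[KS06]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 321--385.

\bibitem[KY23]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023), 419--536.

\bibitem[LZ22]{LZ} J.~Lai and Y.~Zhou, \emph{Mirror symmetry for log Calabi-Yau surfaces II}, arXiv:2201.12703.

\bibitem[Man16]{Man} T.~Mandel, \emph{Tropical theta functions and log Calabi-Yau surfaces}, Selecta Math. (N.S.) \textbf{22} (2016), 1289--1335.

\end{thebibliography}
\end{document}
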